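\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\db}{\bar\partial}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{\bf Eta-invariant and Harnack's inequality in elliptic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $\eta$-invariant, including its integer part, on quotients of projective manifolds by free antiholomorphic involutions. This covers all Dirac operators on all closed nonorientable surfaces. For such operators on bundles of rank $2r$ over a surface with $g+1$ cross-caps, we obtain the sharp inequality $2|\eta|\le r(g+1)$. We also show that the degree of a self-adjoint elliptic symbol is, up to a power of two, the $\eta$-invariant of its complex characteristic variety. As a consequence, we determine all degrees of self-adjoint elliptic $N\times N$ systems of first order in three variables. The largest is $(N-1)(N-2)/2+1$.
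\end{abstract}

\noindent{\bf Keywords}: eta-invariant, parity condition, real varieties without real points, Harnack inequality, elliptic systems, determinantal representations

\medskip
\noindent{\bf 2020 AMS classification}: Primary 58J28, Secondary 58J20, 14P25, 35J46

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

When the order of a self-adjoint elliptic differential operator and the dimension of the manifold have opposite parities, the Atiyah--Patodi--Singer $\eta$-invariant \cite{APS} can change only by jumps. This was discovered by P.~Gilkey \cite{G1,G2}. A.~Savin and B.~Sternin \cite{SS} expressed the fractional part of twice the reduced invariant as a linking index in $K$-theory. Their method is to trivialize a multiple of the symbol, take an index, and divide.

The symbol cannot determine the integer part, since this part depends on the metric and the connection. Exact values are known in special cases, such as round projective spaces \cite{G1}. Recently D.~Baraglia and P.~Hekmati \cite{BH} obtained the value $\pm1/2$ for $pin^c$ operators on orbifold projective planes by means of Seiberg--Witten theory. One is led to ask how the whole invariant can be computed, how large it can be, and what it measures.

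We answer these questions for Dirac operators on nonorientable surfaces. Two of the answers hold in higher dimensions as well, for the Dolbeault operators of self-dual holomorphic bundles $F$ on real projective manifolds without real points.

First, a multiple $F^{\oplus n}$ contains a holomorphic Lagrangian subbundle, and
\[
\eta(F)=\frac1n\,\sign q
\]
for an explicit Hermitian form $q$ on a finite-dimensional cohomology group (Theorem \ref{sig}). This is an equality of real numbers.

Second, on a surface with $g+1$ cross-caps every Dirac operator on a bundle of rank $2r$ satisfies
\[
2|\eta|\le r(g+1),
\]
whatever the metric and the connection. We find all the values that occur (Theorem \ref{harnack}). The number $g+1$ is Harnack's bound for the number of ovals of a real curve of genus $g$. Our curves have no ovals, and the $\eta$-invariant takes their place.

Third, this spectral invariant is a Chern number. Let $a(\xi)$ be a self-adjoint elliptic symbol of odd order in $2l+1$ variables. Its basic homotopy invariant is the degree $\deg a=\int_{S^{2l}}\ch L_+(a)$ of the positive spectral bundle. Ellipticity means that the characteristic variety $\det a=0$ has no real points. If this variety is smooth and the cokernel $F$ of $a$ is a vector bundle on it, then
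\[
\deg a=\pm2^l\eta(F).
\]
This is a special case of a signature formula on real projective manifolds in which $\eta$ is the defect (Theorem \ref{defect}).

We apply these results to a part of I.~M.~Gelfand's problem \cite{Ge} on the homotopy classification of elliptic systems: which degrees occur for a given order and size? For self-adjoint $N\times N$ systems of first order in three variables, the degrees are exactly the integers $c\equiv N/2\pmod 2$ with
\[
|c|\le\frac{(N-1)(N-2)}2+1
\]
(Theorem \ref{range}). In solid state physics $c$ is the topological charge of an $N$-fold linear band crossing. The standard examples of large charge come from irreducible representations of $SU(2)$ and have $c=N^2/4$ (see \cite{Br}). The count of Weyl points in \cite{FPPV} leads to an upper bound of order $N^4$. Thus the true maximum is asymptotically twice the charge of the standard examples.

The paper is organized as follows. Section 1 defines the operators. The signature formula is proved in Section 2 and the Harnack inequality in Section 3. Section 4 deals with characteristic varieties. In Section 5 we show that $\eta$ is additive for connected sums with thin necks. This is used in Section 6 to construct the extremal systems. The last section contains examples.

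\section{Eta-invariant of a self-dual bundle}

{\bf 1.} By $\eta(A)$ we mean the value at $s=0$ of $\sum\operatorname{sgn}\lambda\,|\lambda|^{-s}$, where $\lambda$ runs over the nonzero eigenvalues. The invariant of \cite{SS} is the reduced one, $\frac12(\eta(A)+\dim\ker A)$. We use Gilkey's theorem in the following form (see \cite{G1,G2} and \cite[Theorems 1 and 2]{SS}).

\begin{lemma}\label{rigid}
Let $A_t$ be a smooth family of self-adjoint elliptic differential operators of first order on a closed even-dimensional manifold. Then for small $t$
\[
\eta(A_t)=\eta(A_0)+n_+(t)-n_-(t),
\]
where $n_\pm(t)$ are the numbers of positive and negative eigenvalues of $A_t$ among those which tend to zero with $t$.
\end{lemma}

{\bf 2.} Let $X$ be a compact complex manifold of dimension $d$ with canonical bundle $K$ and an antiholomorphic involution $\sigma$. The fixed points of $\sigma$ are called {\em real}. For a differential form $\varphi$ put $\varphi^\sigma=\sigma^*\bar\varphi$. This operation preserves types and commutes with $\db$. For a holomorphic bundle $F$, the bundle $F^\sigma=\sigma^*\bar F$ is holomorphic, and a section $s$ of $F$ over $U$ gives a section $s^\sigma$ of $F^\sigma$ over $\sigma U$.

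A {\em $\sigma$-Hermitian form} on $F$ is a holomorphic pairing
\[
b:F\otimes F^\sigma\longrightarrow K,\qquad b(s,t^\sigma)^\sigma=b(t,s^\sigma).
\]
If $b$ is everywhere nondegenerate, we call $F=(F,b)$ {\em self-dual}. For $u=\varphi\otimes s\in\Omega^{0,p}(F)$ and $v=\psi\otimes t\in\Omega^{0,d-p}(F)$ set
\begin{equation}\label{beta}
\beta(u,v)=i^{[d/2]}(-1)^{p(p+1)/2}\int_X\varphi\wedge\psi^\sigma\wedge b(s,t^\sigma).
\end{equation}
For forms of top degree we have $\int\omega^\sigma=(-1)^d\,\overline{\int\omega}$. This identity and the Stokes formula give
\[
\beta(v,u)=\overline{\beta(u,v)},\qquad \beta(\db u,v)=\beta(u,\db v).
\]

Let $F$ be self-dual. Choose a $\sigma$-invariant Hermitian metric on $X$ and a metric on $F$ for which $b:F\to K\otimes(F^\sigma)^*$ is an isometry. The geometric mean of any metric and its $b$-dual has this property. After rescaling by a constant we have
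\[
\beta(u,v)=\langle\tau u,v\rangle_{L^2},
\]
where $\tau$ is a unitary involution of $\Lambda^{0,*}\otimes F$ which covers $\sigma$ and sends degree $p$ to degree $d-p$. The symmetry of $\db$ means that $\db^*=\tau\db\tau$. Hence $\tau$ commutes with $D=\db+\db^*$.

Suppose that $d=2l-1$ is odd and that there are no real points. Then $M=X/\sigma$ is a closed manifold of even dimension, nonorientable if $X$ is connected. The restriction of $D$ to $\tau$-invariant forms is a self-adjoint elliptic differential operator $A_F$ on $M$. We write
\[
\eta(F)=\eta(A_F).
\]
The grading $(-1)^p$ anticommutes with both $\tau$ and $D$. Therefore
\begin{equation}\label{ker}
\dim\ker A_F=\tfrac12\dim H^*(X,F).
\end{equation}

{\bf 3.} By a {\em Dirac operator} we mean the operator defined by a Hermitian Clifford module with a compatible unitary connection.

\begin{proposition}\label{dirac}
Let $M$ be a closed nonorientable Riemannian surface and $X$ its orientation cover. Up to the factor $\sqrt2$, the Dirac operators on modules of rank $2r$ over $M$ are exactly the operators $A_F$ of self-dual bundles of rank $r$ over $X$.
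\end{proposition}

\noindent{\em Proof.} The lift of a Dirac operator to $X$ has the form $\sqrt2(\db+\db^*)$ on $F\oplus(\Lambda^{0,1}\otimes F)$, where $F$ is one of the two chiral halves of the module. The deck involution $\tau$ interchanges the halves. Hence there is a smooth nondegenerate pairing $b$ such that $\langle\tau u,v\rangle$ is given by (\ref{beta}) for $u\in\Omega^{0,1}(F)$ and $v\in\Omega^0(F)$.

Put $b^\dagger(s,t^\sigma)=b(t,s^\sigma)^\sigma$. The operator $\tau\db$ on $\Omega^0(F)$ is symmetric. After integration by parts this reads
\[
\int b(\db s,t^\sigma)=\int b^\dagger(\db s,t^\sigma)+\int(\db b^\dagger)(s,t^\sigma)
\]
for all $s,t$. So $b=b^\dagger$ and $\db b=0$.

Conversely, if $b$ is a holomorphic isometry, then $\tau$ preserves the Clifford multiplication and the Chern connection, and both descend to $M$. The proposition is proved.

\section{The signature formula}

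In this section $d=2l-1$ and $X$ has no real points.

\medskip
{\bf 1.} A holomorphic subbundle $G$ of a self-dual bundle $E$ is {\em Lagrangian} if it has half the rank and $b(G,G^\sigma)=0$. In this case $G\simeq K\otimes((E/G)^\sigma)^*$. By Serre duality, $\beta$ pairs $H^{p+1}(G)$ perfectly with $H^{d-1-p}(E/G)$. Let $\delta:H^p(E/G)\to H^{p+1}(G)$ be the coboundary. Put
\begin{equation}\label{q}
q(u,v)=\beta(\delta u,v)=\beta(\db\tilde u,\tilde v),\qquad u,v\in H^{l-1}(X,E/G),
\end{equation}
where $\tilde u,\tilde v$ are smooth lifts of Dolbeault representatives to $E$. The last expression shows that $q$ is Hermitian.

\begin{proposition}\label{lagr}
If $G\subset E$ is Lagrangian, then $\eta(E)=\sign q$.
\end{proposition}

\noindent{\em Proof.} Split $E=G\oplus G^\perp$ orthogonally and identify $G^\perp$ with $E/G$. Since $G$ is Lagrangian, $\tau$ interchanges the forms with values in the two summands. Write $\db=\db_0+\theta$, where $\db_0$ is diagonal and $\theta\in\Omega^{0,1}(\operatorname{Hom}(G^\perp,G))$. Comparing blocks in $\db^*=\tau\db\tau$, we get $\db_0^*=\tau\db_0\tau$ and $\theta^*=\tau\theta\tau$. Hence
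\[
\db_0+\db_0^*+t(\theta+\theta^*),\qquad 0\le t\le1,
\]
descends to a family $A_t$ on $M$ with $A_1=A_E$.

Consider the involution equal to $(-1)^p$ on $\Omega^{0,p}(G)$ and to $-(-1)^p$ on $\Omega^{0,p}(G^\perp)$. It commutes with $\tau$ and anticommutes with $A_0$. Thus $\eta(A_0)=0$.

For $t>0$ the differential $\db_0+t\theta$ is conjugate to $\db$. The spaces $H^*(G)$ and $H^*(E/G)$ have equal dimensions, so the long exact sequence and (\ref{ker}) give
\begin{equation}\label{null}
\dim\ker A_t=\dim\ker\bigl(\delta:H^*(E/G)\to H^*(G)\bigr).
\end{equation}
By Lemma \ref{rigid}, $\eta(A_t)$ is constant for $t>0$.

It remains to find the jump at zero. The kernel of $A_0$ consists of the forms $u+\tau u$, where $u$ is harmonic with values in $E/G$. The derivatives of the corresponding eigenvalues at $t=0$ are the eigenvalues of the Hermitian form
\[
\langle(\theta+\theta^*)(u+\tau u),v+\tau v\rangle=2\beta(\theta u,v)=2\beta(\delta u,v).
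\]
Its nullity equals (\ref{null}). So the eigenvalues with zero derivative stay equal to zero, and the jump is the signature of this form. The form pairs degree $p$ with degree $2l-2-p$, and only $p=l-1$ contributes to the signature. The proposition is proved.

\medskip
{\bf 2.} Let $X$ be projective, and embed it in a projective space so that $\sigma$ is complex conjugation. By the real Nullstellensatz, $-1$ is a sum of squares of real regular functions on each affine part $\{x_j\ne0\}$. Multiply these identities by $x_j^{2e}$ for a large $e$ and add them. We obtain real sections of the real line bundle $L=\cO(e)$ such that
\begin{equation}\label{sos}
p_1^2+\dots+p_k^2=0,\qquad p_1,\dots,p_k\ \text{have no common zeros.}
\end{equation}

Given any identity (\ref{sos}) in any real line bundle $L$, take anticommuting Hermitian $n\times n$ matrices $\gamma_j$ with $\gamma_j^2=1$, and put $\Gamma=\sum p_j\gamma_j$. Then $\Gamma^2=0$ and $\Gamma\gamma_j+\gamma_j\Gamma=2p_j$. Hence the kernel of $\Gamma$ equals its image at every point, and we obtain a subbundle $\Lambda\subset\cO^n$ of rank $n/2$. Since $(\Gamma^\sigma)^T=\Gamma$, this subbundle is isotropic for the pairing $\sum z_iw_i^\sigma$. Put $Q=\cO^n/\Lambda$. The matrix $\Gamma$ induces an isomorphism
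\begin{equation}\label{QL}
Q\simeq\Lambda\otimes L.
\end{equation}
For any self-dual $F$, the subbundle $F\otimes\Lambda\subset F^{\oplus n}$ is Lagrangian. Proposition \ref{lagr} now yields the following result.

\begin{theorem}\label{sig}
Let $X$ be a real projective manifold of dimension $2l-1$ without real points. Then isotropic subbundles $\Lambda\subset\cO^n$ of rank $n/2$ exist for some $n$. For any such $\Lambda$ and any self-dual bundle $F$,
\[
\eta(F)=\frac1n\,\sign\Bigl(q\ \text{on}\ H^{l-1}\bigl(X,F\otimes(\cO^n/\Lambda)\bigr)\Bigr).
\]
In particular, $\eta(F)$ does not depend on the metrics.
\end{theorem}

The subbundle $\Lambda$ plays the role of the trivialization of a multiple of the symbol in \cite{SS}. No integer is lost here because $\Lambda$ is holomorphic, which keeps the dimension of the kernel constant for $t>0$.

\section{Harnack inequality for the eta-invariant}

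Let $X$ be a connected curve of genus $g$ without real points. The surface $M=X/\sigma$ has $g+1$ cross-caps.

\medskip
{\bf 1.} We first estimate the rank of $q$.

\begin{lemma}\label{degree}
Suppose that a real line bundle $L$ has real sections $p_j$, not all zero, with $\sum p_j^2=0$. Then $|\eta(F)|\le\frac r4\deg L$ for every self-dual bundle $F$ of rank $r$.
\end{lemma}

\noindent{\em Proof.} Removing common zeros lowers $\deg L$, so we may assume (\ref{sos}). By (\ref{QL}), $\deg Q=\frac n4\deg L$. Self-duality gives $\chi(F)=0$ and $h^1(F\otimes Q)=h^0(F\otimes\Lambda)$. The rank of $q$ is that of $\delta$, and by the Riemann--Roch theorem it equals
\[
h^0(F\otimes Q)-nh^0(F)+h^0(F\otimes\Lambda)=r\deg Q+2h^0(F\otimes\Lambda)-nh^0(F).
\]
A general projection $\mathbb C^n\to\mathbb C^{n/2}$ embeds the sheaf $F\otimes\Lambda$ in $F^{\oplus n/2}$. Hence the rank is at most $r\deg Q$, and it remains to apply Theorem \ref{sig}. The lemma is proved.

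\medskip
We now need an identity of low degree. Bounds of this kind are known (cf. \cite{Ma,BSV}), and the use of a separating functional is as in \cite{BSV}. The $\eta$-invariant gives a short proof of the bound we need.

\begin{lemma}\label{low}
The hypothesis of Lemma \ref{degree} holds for some $L$ of degree at most $2g+2$.
\end{lemma}

\noindent{\em Proof.} Fix $x\in X$ and put $L_k=\cO(kx+k\sigma x)$. The hypothesis fails for $k=0$. It holds for large $k$ by the real Nullstellensatz on $X\setminus\{x,\sigma x\}$. Let $L=L_k$ be the last bundle for which it fails.

The convex hull of the squares of the real sections of $L$ of norm one is compact and does not contain zero. So there is a real functional $\lambda$ on $H^0(L^2)$ which is positive on these squares. Then $\lambda(st^\sigma)$ is a positive definite Hermitian form on $H^0(L)$. By Serre duality, $\lambda(w)=-\int\theta w$ for some $\theta\in\Omega^{0,1}(K\otimes L^{-2})$. The form $-\theta^\sigma$ represents the same functional, so we may assume $\theta^\sigma=-\theta$.

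Equip $E=(K\otimes L^{-1})\oplus L$ with the holomorphic structure and the pairing
\[
\db(\alpha,s)=(\db\alpha+\theta s,\db s),\qquad
b\bigl((\alpha,s),(\alpha',t)^\sigma\bigr)=\alpha t^\sigma+s\,\alpha'^\sigma.
\]
The pairing is holomorphic because $\theta+\theta^\sigma=0$. The first summand is Lagrangian, and $q(s,t)=\lambda(st^\sigma)$. Proposition \ref{lagr}, and Lemma \ref{degree} applied to $L_{k+1}$, give
\[
2k-g+1\le h^0(L)=\eta(E)\le k+1.
\]
Thus $k\le g$ and $\deg L_{k+1}\le2g+2$. The lemma is proved.

\medskip
{\bf 2.} The next computation will provide the extremal operators.

\begin{lemma}\label{hyper}
Let $X$ be the curve $y^2=-P(x)$, where $P$ is a positive real polynomial of degree $2g+2$ with simple roots. For every $j=0,\dots,g+1$ there is a self-dual line bundle $F$ on $X$ with $H^*(X,F)=0$ and $2\eta(F)=g+1-2j$.
\end{lemma}

\noindent{\em Proof.} We may take $P$ monic. Choose one root $z_i$ from each conjugate pair, so that exactly $j$ of them lie in the upper half-plane. Let $Z$ be the sum of the points $(z_i,0)$, and let $I$ be the polar divisor of $x$. The divisor of $dx$ is $Z+\sigma Z-2I$. Hence
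\[
F=\cO(Z-I),\qquad b(s,t^\sigma)=st^\sigma dx
\]
is self-dual. The function $\phi=y/\prod(x-z_i)$ has polar divisor $Z$ and satisfies $\phi\phi^\sigma=-1$. Separating even and odd parts in $y$, we see that $H^0(\cO(Z))$ is spanned by $1$ and $\phi$. Since $\phi$ takes the two values $\pm i$ on $I$, we get $H^0(F)=0$, and then $H^1(F)=0$ by duality.

Let $\Lambda\subset\cO^2$ be spanned by $(1,\phi)$. It is isotropic, and $(s_1,s_2)\mapsto s_2-\phi s_1$ identifies the quotient with $\cO(Z)$. The space $H^0(\cO(2Z-I))$ has the basis $u_i=1/(x-z_i)$. Let $\rho$ be a cutoff function equal to one near $Z$ and supported in small discs. Then $\tilde u=(-\rho u/\phi,(1-\rho)u)$ is a smooth lift of $u$, and (\ref{q}) gives
\[
q(u_i,u_k)=\int_X\db\rho\wedge u_iu_k^\sigma\,dx=\frac{-4\pi\sqrt{-1}}{z_i-\bar z_k}.
\]
This Cauchy matrix is nondegenerate as long as all the $z_i$ and $\bar z_k$ are distinct. Move the $z_i$ within their half-planes until they are close to distinct real points. The diagonal entries $-2\pi/\operatorname{Im}z_i$ then dominate, so the signature is $g+1-2j$. The lemma is proved.

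\begin{theorem}\label{harnack}
Let $M$ be the closed nonorientable surface with $g+1$ cross-caps. For every metric on $M$ and every Dirac operator $A$ on a module of rank $2r$,
\[
|\eta(A)|\le\frac{r(g+1)}2.
\]
The values taken by $\eta$ on these operators are exactly the numbers $\frac12r(g+1)-j$ with $j=0,1,\dots,r(g+1)$. Each value is taken on an invertible operator.
\end{theorem}

\noindent{\em Proof.} The inequality follows from Proposition \ref{dirac} and Lemmas \ref{degree} and \ref{low}. Direct sums of the bundles of Lemma \ref{hyper} give all the listed values.

It remains to show that $\eta(A)\in\frac12r(g+1)+\mathbb Z$. By Lemma \ref{rigid}, the residue of $\eta+\dim\ker$ modulo $2$ depends only on the topological type of the module. Every module is topologically a sum of modules of rank two. There are two types of these, since $H^2(M,\mathbb Z)=\mathbb Z_2$. The examples of Lemma \ref{hyper} with $j=0$ and $j=1$ have different residues, so they represent both types. The theorem is proved.

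\section{Eta-invariant of the characteristic variety}

{\bf 1.} Let $S$ be a real projective manifold of dimension $2l$ with real locus $S_{\mathbb R}$. Let $B$ be a $\sigma$-Hermitian form on a holomorphic bundle $V$, nondegenerate on $S_{\mathbb R}$. Denote by $\sign V$ the signature of the form (\ref{beta}) on $H^l(S,V)$.

Dividing $B$ by a local volume form of $S_{\mathbb R}$, we get an ordinary Hermitian form on $V|_{S_{\mathbb R}}$. Its positive and negative subbundles $V_\pm$ are interchanged when the local orientation is reversed. Hence the number
\[
t(V)=2^{-l}\int_{S_{\mathbb R}}\ch(V_+-V_-)\prod_{j=1}^l\frac{x_j}{\sinh x_j}
\]
is defined without any orientation. Here $\pm x_j$ are the Chern roots of $TS_{\mathbb R}\otimes\mathbb C$. All signs $\pm$ in the equalities of this section depend only on $l$.

\begin{lemma}\label{lef}
If $B$ is nondegenerate on all of $S$, then $\sign V=\pm t(V)$.
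\end{lemma}

\noindent{\em Proof.} The involution $\tau$ of Section 1 now preserves the parity of degrees. It sends $H^p$ to $H^{2l-p}$, so its Lefschetz number for $D$ is $(-1)^l\sign V$.

At a real point we have $\tau=\tau_0\otimes J$ on $\Lambda^{0,*}\otimes V$, where $J=\pm1$ on $V_\pm$ and $\tau_0$ does not depend on $V$. The involution $\tau_0$ commutes with Clifford multiplication by vectors tangent to $S_{\mathbb R}$ and anticommutes with multiplication by normal vectors. By irreducibility it is, up to sign, the chirality operator of the normal bundle. This bundle is isomorphic to $TS_{\mathbb R}$, and $K|_{S_{\mathbb R}}$ is flat. The equivariant index theorem \cite{AS} therefore gives the Lefschetz number as
\[
\pm\int_{S_{\mathbb R}}\ch(V_+-V_-)\prod_{j=1}^l\frac{x_j/2}{\sinh(x_j/2)}\cdot\frac1{2\cosh(x_j/2)}=\pm t(V).
\]
The lemma is proved.

\medskip
{\bf 2.} We now allow $B$ to degenerate. Regard it as a map $V\to V^\vee=K\otimes(V^\sigma)^*$. Suppose that its cokernel $F$ is a vector bundle of rank $r$ on a smooth hypersurface $X$ disjoint from $S_{\mathbb R}$. In suitable local frames $B$ is diagonal, with $r$ entries equal to a local equation of $X$ and the others equal to one. Thus the form $B^{-1}$ on $V^\vee$ has a simple pole along $X$, and its Poincar\'e residue makes $F$ a self-dual bundle.

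\begin{theorem}\label{defect}
Under these assumptions
\[
\eta(F)=\pm\,t(V)\pm\sign V.
\]
\end{theorem}

\noindent{\em Proof.} Choose $\Lambda\subset\cO_X^n$ as in Theorem \ref{sig}, with quotient $Q$. Let $W\subset(V^\vee)^{\oplus n}$ be the inverse image of $F\otimes\Lambda$. This is a locally free sheaf on $S$, and there are exact sequences
\[
0\to V^{\oplus n}\to W\to F\otimes\Lambda\to0,\qquad
0\to W\to(V^\vee)^{\oplus n}\to F\otimes Q\to0.
\]
The form $B^{-1}$ has no pole on $W$, since its residue vanishes on $F\otimes\Lambda$. Its determinant on $W$ has order $-nr+2\cdot nr/2=0$ along $X$. So $W$ is self-dual. It coincides with $V^{\oplus n}$ near $S_{\mathbb R}$, and Lemma \ref{lef} gives
\begin{equation}\label{W}
\sign W=\pm n\,t(V).
\end{equation}

Let $U$ be the image of $H^l(V^{\oplus n})$ in $H^l(W)$. As for any subspace of a nondegenerate Hermitian space, $\sign W$ is the sum of the signatures on $U$ and on $U^\perp$. The first of these is $n\sign V$.

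By Serre duality $U^\perp$ is the kernel of $H^l(W)\to H^l((V^\vee)^{\oplus n})$. Hence it is the image of the coboundary $\partial:H^{l-1}(F\otimes Q)\to H^l(W)$ of the second sequence. Pairing with $W$ maps the conjugate of that sequence to
\[
0\to K_S\to K_S(X)\to K_X\to0.
\]
The coboundary $H^{2l-1}(K_X)\to H^{2l}(K_S)$ multiplies integrals by $\pm2\pi i$. Moreover, the image of $\partial u$ in $H^l(F\otimes\Lambda)$ is $\delta u$. Taking the powers of $i$ in (\ref{beta}) into account, we obtain
\[
\beta_S(\partial u,\partial v)=\pm2\pi\,\beta_X(\delta u,v)=\pm2\pi\,q(u,v).
\]
By Theorem \ref{sig} the signature on $U^\perp$ is $\pm n\eta(F)$. It remains to substitute in (\ref{W}) and divide by $n$. The theorem is proved.

\medskip
{\bf 3.} Let $a(\xi)$ be an $N\times N$ matrix of forms of odd degree $m$ in $2l+1$ variables, Hermitian and invertible for real $\xi\ne0$. Let $L_+(a)$ be its positive spectral bundle on the sphere, and put
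\[
\deg a=\int_{S^{2l}}\ch L_+(a).
\]
Since $K_{\mathbb P^{2l}}=\cO(-2l-1)$, the matrix $a$ is a $\sigma$-Hermitian form on $V=\cO(-(m+2l+1)/2)^{\oplus N}$. Here $H^l(V)=0$. Passing to the double cover $S^{2l}\to\mathbb{RP}^{2l}$, we find $t(V)=\pm2^{-l}\deg a$.

\begin{corollary}\label{symbol}
If the cokernel $F$ of $a:V\to V^\vee$ is a vector bundle on a smooth hypersurface, then
\[
\deg a=\pm2^l\eta(F).
\]
\end{corollary}

In three variables the hypothesis holds for a generic symbol, and $F$ is then a line bundle. Indeed, the hypersurface of degenerate matrices is smooth outside a set of codimension four in the space of matrices. By Bertini's theorem, $\det a=0$ is a smooth curve for a generic complex $a$. The Hermitian symbols form a real form of the space of all symbols, so the same is true for a generic Hermitian $a$.

\section{Connected sums}

Let $M_0$ be a finite disjoint union of closed nonorientable surfaces with conformal structures, and mark finitely many disjoint pairs of points on it. We say that closed conformal surfaces $M_j$ {\em degenerate to} $M_0$ if there are unions $U_j$ of discs shrinking to the marked points and embeddings $M_0\setminus U_j\subset M_j$ with two properties. The complement consists of annuli, one joining each pair. The conformal structures converge to that of $M_0$ in $C^\infty$ on compact sets away from the marked points.

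\begin{proposition}\label{sum}
Let $F$ be a self-dual line bundle without cohomology on the orientation cover of $M_0$. Then for infinitely many $j$ the orientation cover of $M_j$ carries a self-dual line bundle $F_j$ without cohomology such that $\eta(F_j)=\eta(F)$.
\end{proposition}

The convergence of spectra used below is of a familiar kind (cf. \cite{Bar,ADH}).

\medskip
\noindent{\em Proof.} a) {\em The operators.} Near the marked points identify $F$ with $K^{1/2}$ and give it the corresponding metric. There the invertible Dirac operator $A_0$ defined by $F$ is the untwisted spin operator. Choose metrics on $M_j$ in the given conformal classes which converge to the metric of $M_0$ away from the marked points, and whose total areas converge to that of $M_0$. Keep the $pin^c$ structure and its $U(1)$-connection, and extend them over the annuli by the bounding spin structure with no twist. We obtain Dirac operators $A_j$ on $M_j$.

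b) {\em Convergence of spectra.} Put $\hat A_j=A_j\otimes1_{\mathbb C^2}$. Let $T_j\to T_0$ be smoothly convergent self-adjoint potentials supported in a fixed compact set away from the marked points. We claim that the eigenvalues of $\hat A_j+T_j$ converge to those of $\hat A_0+T_0$, with multiplicities, on bounded intervals.

In dimension two, sections vanishing near the marked points are dense in the Sobolev space $H^1$. Hence eigensections of the limit operator give approximate eigensections on $M_j$, and no eigenvalue is lost.

For the converse, note that a spinor with compact support in an annulus with the bounding spin structure satisfies
\[
\|\psi\|_{L^4}\le C\|A_j\psi\|_{L^{4/3}}
\]
with an absolute constant. Indeed, both sides are conformally invariant and the annulus embeds in $\mathbb C$, where this is the Hardy--Littlewood--Sobolev inequality for the Cauchy kernel. Using a fixed cutoff, we see that normalized eigensections with bounded eigenvalues are bounded in $L^4$ on the necks. So their $L^2$ mass on sets of small area is uniformly small. By interior estimates, orthonormal systems of such eigensections subconverge to orthonormal systems of $L^2$ solutions on the punctured surface. By the density mentioned above, these are eigensections on $M_0$. The claim follows. In particular, $A_j$ is invertible for large $j$.

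c) {\em Convergence of $\eta$.} Let $o$ be the real orientation line bundle and $\gamma$ the chirality operator, which is twisted by $o$. Identify $\mathbb R^3$ with the traceless Hermitian $2\times2$ matrices. The bundle $o\otimes\mathbb R^3$ has rank greater than two, so it has a unit section $\nu$ on $M_0$ with any prescribed constant values near the marked points. Pass to a subsequence along which the annuli match the local orientations in the same way. We can then choose these values so that $\nu$ extends as a constant over the annuli.

The involution $J=\gamma\otimes\nu$ is globally defined and anticommutes with Clifford multiplication. Hence $T_j=\frac12(\hat A_j+J\hat A_jJ)$ has order zero. It vanishes where $\nu$ is constant, so it is a potential as in b). The operator $\hat A_j-T_j$ anticommutes with $J$, and its spectrum is symmetric.

Choose $c>0$ so that $\hat A_0$ and $\hat A_0-T_0$ have no nonzero eigenvalues in $[-c,c]$. Let $\kappa_j$ be the number of eigenvalues of $\hat A_j-T_j$ in this interval. By Lemma \ref{rigid}, for $j=0$ and for large $j$,
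\[
\eta(\hat A_j-T_j+c)=\kappa_j,\qquad \eta(\hat A_j+c)=2\eta(A_j).
\]
Consequently
\[
2\eta(A_j)=\kappa_j+2\operatorname{sf}\bigl\{\hat A_j-(1-s)T_j+c\bigr\}_{0\le s\le1},
\]
where $\operatorname{sf}$ is the spectral flow. The endpoints of this path are invertible, and its eigenvalues are Lipschitz in $s$ uniformly in $j$. By b), the right-hand side for large $j$ is the same as for $j=0$. It remains to apply Proposition \ref{dirac} and (\ref{ker}). The proposition is proved.

\section{Elliptic systems in three variables}

Consider symbols
\begin{equation}\label{pencil}
a(\xi)=a_1\xi_1+a_2\xi_2+a_3\xi_3,\qquad \det a(\xi)\ne0\ \text{ for }\xi\in\mathbb R^3\setminus0,
\end{equation}
with Hermitian $N\times N$ coefficients. Since $a(-\xi)=-a(\xi)$, the size is even, $N=2k$. The degree is the first Chern number of $L_+(a)$ on $S^2$.

\begin{theorem}\label{range}
Let $N\ge2$ be even. An integer $c$ is the degree of a symbol {\em(\ref{pencil})} if and only if
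\[
c\equiv\frac N2\pmod2,\qquad |c|\le\frac{(N-1)(N-2)}2+1.
\]
\end{theorem}

{\bf 1.} The existence part needs plane curves on which Theorem \ref{harnack} is sharp. We obtain them by perturbing a doubled rational curve with solitary nodes. Such rational curves were used in \cite{BSV} to prove lower bounds for sums of squares.

\begin{proposition}\label{plane}
Put $k'=(k-1)(k-2)/2$. There are smooth real plane curves $X_\varepsilon$ of degree $2k$ without real points such that, as $\varepsilon\to0$, the surfaces $X_\varepsilon/\sigma$ degenerate to
\[
Y_0/\sigma\sqcup Y_1/\sigma\sqcup\dots\sqcup Y_{k'}/\sigma .
\]
Here all the $Y_i$ are curves as in Lemma \ref{hyper}. The curve $Y_0$ has genus $k^2-1$, and the others have genus one.
\end{proposition}

\noindent{\em Proof.} Consider the map $\pi(t)=(t^k:(1-t)^k:1)$. If $\pi(s)=\pi(t)$ and $s\ne t$, then $|s|=|t|$ and $|1-s|=|1-t|$, whence $s=\bar t$. A point $w$ of the upper half-plane satisfies $\pi(w)=\pi(\bar w)$ exactly when the angles of the triangle $0,1,w$ are multiples of $180^\circ/k$. There are $k'$ such points. The image of $\pi$ is a real curve $\{f_0=0\}$ of degree $k$ and arithmetic genus $k'$. Hence these $k'$ double points are ordinary nodes with conjugate branches, and there are no other singularities.

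Take a positive polynomial $P(t)$ of degree $2k^2$ with simple roots which include all the points $w,\bar w$. It is a section of $\pi^*\cO(2k)$ vanishing over the nodes. So it descends to the nodal curve and extends to a real form $f_1$ of degree $2k$. Let $f_2$ be a large multiple of $(\xi_1^2+\xi_2^2+\xi_3^2)^k$. For small $\varepsilon>0$ define $X_\varepsilon$ by
\[
f_0^2+\varepsilon^3f_1+\varepsilon^4f_2=0.
\]
This curve lies near $\{f_0=0\}$. We examine it in three regions.

a) Away from the nodes put $y=\varepsilon^{-3/2}f_0$. The equation becomes $y^2+f_1+\varepsilon f_2=0$. It converges to the equation of the smooth curve
\[
Y_0:\quad y^2=-P(t),
\]
with the branch points over $w,\bar w$ removed.

b) Near a node choose a real trivialization and coordinates $u$ and $v=u^\sigma$ in which $f_0=\pm uv$. Then $f_1=\alpha u+\bar\alpha v+\dots$, and $\alpha\ne0$ because the roots of $P$ are simple. Put $u=\varepsilon U$, $v=\varepsilon V$ and divide by $\varepsilon^4$. On bounded sets the equation converges to
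\[
U^2V^2+\alpha U+\bar\alpha V+\mu=0,
\]
where $\mu$ is the value of $f_2$ at the node. The real functions $x=UV$ and $y=i(\alpha U-\bar\alpha V)$ map this curve isomorphically onto the affine curve
\[
y^2=-\bigl((x^2+\mu)^2-4|\alpha|^2x\bigr).
\]
For large $\mu$ the quartic in brackets is positive and has simple roots. We obtain a curve $Y_i$ of genus one with its two points at infinity removed.

c) There remains the region $R\varepsilon\le\max(|u|,|v|)\le1/R$, where $R$ is large. Let $|v|\le|u|$. The equation gives $|v|^2\le C\varepsilon^3/|u|\le CR^{-3}|u|^2$, so all its solutions satisfy $|v|<|u|/R$. For $|v|\le|u|/R$ the equation has the form
\[
v^2=-\alpha\varepsilon^3u^{-1}\bigl(1+O(1/R)\bigr).
\]
By Rouch\'e's theorem there is exactly one simple solution for each value of $\sqrt u$. So this part of $X_\varepsilon$ is a connected unramified double cover of an annulus, and hence is an annulus. It joins a circle around a removed point of $Y_0$ to a circle around a removed point of $Y_i$. The part with $|u|\le|v|$ is its conjugate and is disjoint from it.

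Thus $X_\varepsilon$ is smooth and has no real points. The convergence in a) and b) is smooth and compatible with $\sigma$. Letting $R$ tend to infinity slowly as $\varepsilon\to0$, we obtain the required degeneration. The proposition is proved.

\medskip
{\bf 2.} {\em Proof of Theorem} \ref{range}. A small perturbation of (\ref{pencil}) preserves the degree and makes $\det a=0$ a smooth curve of genus $g=(N-1)(N-2)/2$. By Corollary \ref{symbol}, $\deg a=\pm2\eta(F)$ for a self-dual line bundle $F$. Theorem \ref{harnack} gives $|\deg a|\le g+1$ and $\deg a\equiv g+1\pmod2$. Since
\[
g+1=k^2+2k'\equiv k\pmod2,
\]
the conditions are necessary.

Conversely, any $c$ satisfying them can be written as $c=c_0+c_1+\dots+c_{k'}$, where $c_0\in\{k^2,k^2-2,\dots,-k^2\}$ and $c_i\in\{2,0,-2\}$ for $i\ge1$. Lemma \ref{hyper} provides self-dual line bundles without cohomology on the curves $Y_i$ with $2\eta=c_i$. By Propositions \ref{sum} and \ref{plane}, there are a smooth plane curve $X$ of degree $N$ without real points and a self-dual line bundle $(F,b)$ on it with
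\[
H^*(X,F)=0,\qquad 2\eta(F)=c.
\]

Such a bundle is the cokernel of a Hermitian matrix of linear forms \cite{Vin}. We recall the argument. By \cite[Proposition 3.1]{Be}, a line bundle without cohomology on $X$ has a resolution
\[
0\to\cO(-2)^{\oplus N}\stackrel{a}{\longrightarrow}\cO(-1)^{\oplus N}\to F\to0,
\]
and $\det a$ is an equation of $X$. Let $a^*$ be the matrix with adjoint coefficients. Its cokernel is $K_X\otimes(F^\sigma)^*\simeq F$. An isomorphism of the cokernels lifts uniquely to constant invertible matrices with $P_1a=a^*P_2$. The adjoint relation $P_2^*a=a^*P_1^*$ gives another such pair. Since $\operatorname{End}F=\mathbb C$, the two pairs differ by a scalar, which necessarily has modulus one. Multiplying $(P_1,P_2)$ by a square root of this scalar, we get $P_1=P_2^*$. Then $P_1a$ is Hermitian.

This symbol is elliptic because $X$ has no real points. Its residue form on $F$ is a nonzero real multiple of $b$, so by Corollary \ref{symbol} its degree is $\pm c$. Changing the sign of a symbol changes the sign of its degree. The theorem is proved.

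\section{Examples}

{\bf 1.} Let $a$ be Clifford multiplication on spinors in $2l+1$ variables. Its degree is $\pm1$. The characteristic variety is the quadric $\sum\xi_j^2=0$, whose quotient by $\sigma$ is the Grassmannian of unoriented two-planes in $\mathbb R^{2l+1}$. The cokernel is a twist of the spinor bundle. Corollary \ref{symbol} gives $\eta(F)=\pm2^{-l}$ for every $\sigma$-invariant Hermitian metric.

For $l=1$ this can be checked directly. On the round $\mathbb{RP}^2$ the eigenvalues are, up to a common sign, $(-1)^{j-1}j$ with multiplicity $2j$. Hence $\eta=2(1-2+3-\dots)=1/2$, in agreement with \cite{G1,SS}.

\medskip
{\bf 2.} Let $a_1,a_2,a_3$ be the standard Hermitian generators of the irreducible representation of $SU(2)$ of even dimension $N$. Up to a common sign, the positive eigenlines have Chern numbers $1,3,\dots,N-1$, so $|\deg a|=N^2/4$. We compare this with Theorem \ref{range}:
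\[
\begin{array}{c|ccccc}
N&2&4&6&8&10\\ \hline
N^2/4&1&4&9&16&25\\
\text{largest degree}&1&4&11&22&37
\end{array}
\]
So these systems are extremal only for $N=2$ and $N=4$.

\begin{thebibliography}{99}

\bibitem{ADH} B.~Ammann, M.~Dahl, E.~Humbert, Surgery and harmonic spinors, {\em Adv. Math.} {\bf 220} (2009).

\bibitem{APS} M.~Atiyah, V.~Patodi, I.~Singer, Spectral asymmetry and Riemannian geometry III, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 79} (1976).

\bibitem{AS} M.~Atiyah, I.~Singer, The index of elliptic operators III, {\em Ann. of Math.} {\bf 87} (1968).

\bibitem{Bar} C.~B\"ar, Metrics with harmonic spinors, {\em Geom. Funct. Anal.} {\bf 6} (1996).

\bibitem{BH} D.~Baraglia, P.~Hekmati, Floer homotopy type and eta invariants of Seifert 3-manifolds fibering over $\mathbb{RP}^2$, arXiv:2604.19195.

\bibitem{Be} A.~Beauville, Determinantal hypersurfaces, {\em Michigan Math. J.} {\bf 48} (2000).

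\bibitem{BSV} G.~Blekherman, G.~G.~Smith, M.~Velasco, Sharp degree bounds for sum-of-squares certificates on projective curves, {\em J. Math. Pures Appl.} {\bf 129} (2019).

\bibitem{Br} B.~Bradlyn et al., Beyond Dirac and Weyl fermions: unconventional quasiparticles in conventional crystals, {\em Science} {\bf 353} (2016).

\bibitem{FPPV} Gy.~Frank, A.~P\'alyi, G.~Pint\'er, D.~Varjas, Multifold degeneracy points of quantum systems and singularities of matrix varieties, arXiv:2507.17485.

\bibitem{Ge} I.~M.~Gelfand, On elliptic equations, {\em Russian Math. Surveys} {\bf 15} (1960).

\bibitem{G1} P.~Gilkey, The eta invariant for even dimensional $Pin_c$ manifolds, {\em Adv. Math.} {\bf 58} (1985).

\bibitem{G2} P.~Gilkey, The eta invariant of even order operators, {\em Lecture Notes in Math.} {\bf 1410} (1989).

\bibitem{Ma} G.~Martens, Minimale Bl\"atterzahl bei \"Uberlagerungen Kleinscher Fl\"achen der projektiven Ebene, {\em Arch. Math.} {\bf 30} (1978).

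\bibitem{SS} A.~Savin, B.~Sternin, Eta-invariant and Pontryagin duality in $K$-theory, arXiv:math/0006046.

\bibitem{Vin} V.~Vinnikov, Self-adjoint determinantal representations of real plane curves, {\em Math. Ann.} {\bf 296} (1993).

\end{thebibliography}

\end{document}
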